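# Endpoint bounds for maximal families of Hilbert transforms along homogeneous curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Roos, Seeger and Yung determined, for $p>2$, the $L^p$ norm of the maximal Hilbert transform along the curves $(t,u\gamma(t))$, $u\in U$. For $p\le2$ they obtained upper and lower bounds that do not match. We determine the $L^{p,1}\to L^p$ and $L^{p,1}\to L^{p,\infty}$ norms, up to constants, for every $U$ and every $p\in(1,\infty)\setminus\{2\}$. We characterize boundedness between these spaces for all $1<p<\infty$. For $4/3<p\le 2$ we show that $L^{p,1}$ cannot be replaced by $L^p$. The same example disproves, in the plane, the conjectured endpoint bounds for spherical maximal functions with restricted radii.

## 1. Introduction

Fix $b>1$ and $c_\pm\ne0$, and let $\gamma(t)=c_\pm|t|^b$ for $\pm t>0$. For nonempty $U\subset(0,\infty)$ put
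$$H^{(u)}f(x)=\mathrm{p.v.}\int_{\mathbb R} f(x_1-t,x_2-u\gamma(t))\frac{dt}t,\qquad \mathcal H^Uf=\sup_{u\in U}|H^{(u)}f|.$$
Operator norms are best constants on Schwartz functions, and $L^{p,r}$ is the Lorentz space. Implicit constants may depend on $b$, $c_\pm$ and the exponents, but never on $U$.

Let $N(E,\delta)$ be the least number of closed intervals of length $\delta$ covering $E$, with $N(\emptyset,\delta)=0$. Define
$$\mathfrak N(U)=1+\#\{n\in\mathbb Z:[2^n,2^{n+1}]\cap U\neq\emptyset\},\qquad U^\rho=\rho^{-1}U\cap[1,2],$$
$$\mathcal K_p(U,\delta)=\delta^{1-1/p}\sup_{\rho>0}N(U^\rho,\delta)^{1/p}.$$

### Known results

The main theorem of Guo, Roos, Seeger and Yung [1] is
$$\|\mathcal H^U\|_{L^p\to L^p}\approx\sqrt{\log\mathfrak N(U)},\qquad 2<p<\infty.\tag{1}$$
Wan [3] extended it to monomial curves in higher dimensions. For $1<p\le2$, the best bounds I know of are in the sequel [2, Theorems 1.2 and 1.3]:
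$$\sqrt{\log\mathfrak N(U)}+\sup_{0<\delta\le1}\mathcal K_p(U,\delta)\lesssim\|\mathcal H^U\|_{L^p\to L^p}\lesssim\sqrt{\log\mathfrak N(U)}+\sum_{\ell\ge1}\ell^{7(2/p-1)}\mathcal K_p(U,2^{-\ell}).\tag{2}$$
The two sides do not match. If $U\subset[1,2]$ and $N(U,\delta)\approx\delta^{1-p}$, the left side is finite and the right side is infinite.

### New results

Define
$$\mathcal B_{p,r}(U)=\sup_{\rho>0}\Big\|\Big(2^{-\ell(1-1/p)}N\big(U^{\rho2^{-(b-1)\ell}},2^{-\ell}\big)^{1/p}\Big)_{\ell\ge0}\Big\|_{\ell^r}.$$
This is the analogue of a quantity introduced in [4] for spherical means of radial functions. Note that $\mathcal B_{p,r}(U)\geq1$ and $\mathcal B_{p,\infty}(U)\approx\sup_{\delta\le1}\mathcal K_p(U,\delta)$.

**Theorem 1.** *Let $1<p<\infty$, $p\neq2$, and $p\le r\le\infty$. For every nonempty $U\subset(0,\infty)$,*
$$\|\mathcal H^U\|_{L^{p,1}\to L^{p,r}}\approx\sqrt{\log\mathfrak N(U)}+\mathcal B_{p,r}(U).$$

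For $p>2$ we have $\mathcal B_{p,r}(U)\approx1$, and the upper bound is contained in (1). The new range is $1<p<2$. At $p=2$ a logarithm appears.

**Theorem 2.** *For nonempty $U\subset[1,2]$ and $2\le r\le\infty$,*
$$\|\mathcal H^U\|_{L^{2,1}\to L^{2,r}}\approx\mathcal L(U):=\sup_{0<\delta\le1/2}\big(\delta\log(1/\delta)N(U,\delta)\big)^{1/2}.$$

**Corollary 3.** *For $1<p<\infty$ the following are equivalent.*

1. *$\mathcal H^U$ maps $L^{p,1}$ to $L^{p,\infty}$.*
2. *$\mathcal H^U$ maps $L^{p,1}$ to $L^p$.*
3. *$\mathfrak N(U)<\infty$ and, as $\delta\to0$, $N(U,\delta)=O(\delta^{1-p})$ if $p\ne2$, or $N(U,\delta)=O\big(1/(\delta\log\frac1\delta)\big)$ if $p=2$.*

We also improve (2) on $L^p$ itself. Say that $U$ has *monotone gaps* if $U=\{u_i\}$, where $i$ runs over a finite or infinite interval of integers, $u_i$ is increasing, and $u_{i+1}-u_i$ is monotone.

**Theorem 4.** *Let $1<p<2$.*

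*(a) For every $U$, $\ \|\mathcal H^U\|_{L^p\to L^p}\lesssim\sqrt{\log\mathfrak N(U)}+\sum_{\ell\ge0}\mathcal K_p(U,2^{-\ell})$.*

*(b) If $U$ has monotone gaps and $p\le r\le\infty$, then $\|\mathcal H^U\|_{L^p\to L^{p,r}}\approx\sqrt{\log\mathfrak N(U)}+\mathcal B_{p,r}(U)$.*

If $\#U=M$, then $N(U^\rho,2^{-\ell})\le\min(M,2^\ell)$. Part (a), together with the lower bound in (2) for equally spaced points, therefore gives
$$\sup_{\#U=M}\|\mathcal H^U\|_{L^p\to L^p}\approx M^{2/p-1},\qquad1<p<2.$$

For general sets, $L^{p,1}$ cannot be replaced by $L^p$.

**Theorem 5.** *Let $4/3<p\le2$. There is a compact $U\subset[1,2]$ such that $\mathcal H^U$ is not of weak type $(p,p)$ and, for $\delta\le1/2$,*
$$N(U,\delta)\approx\delta^{1-p}\quad(p<2),\qquad N(U,\delta)\approx\big(\delta\log\tfrac1\delta\big)^{-1}\quad(p=2).$$
*The same statement holds for the circular maximal operator with radii in a suitable set $E\subset[1,2]$. For $p=3/2$ one may take $E$ to be the middle-half Cantor set.*

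For $4/3<p<2$, the sequence $\{1+n^{-(2-p)/(p-1)}:n\ge1\}$ has the same covering numbers as this $U$, up to constants. By Theorem 4(b) its maximal operator is bounded on $L^p$. So the order of growth of the covering numbers does not decide $L^p$ boundedness.

The circular case answers Problems 3.2 and 3.4 of Roos and Seeger [6] negatively in dimension two. Affirmative answers were conjectured there, and the endpoint problem is recorded as open in [7].

I do not settle whether $L^{p,1}$ can be replaced by $L^p$ when $p\le4/3$. Nor do I determine the sharp dependence on $\mathfrak N(U)$ when $p=2$.

### Method

We split $H^{(u)}$ as in [1], and decompose $f$ by level sets of a square function as in [8]. Seeger, Tao and Wright [5] used such decompositions for spherical means. They proved restricted weak type bounds for general dilation sets, and strong type bounds under a regularity hypothesis.

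Our problem has two dilation parameters, so their Whitney decomposition is unavailable. It is replaced by Lemma 7, which bounds an exceptional set using the orthogonality of two-parameter martingale differences.

The grouping by gap size in Section 4 and the Besicovitch example in Section 6 follow ideas in [5]. The complementary Cantor sets in Section 7 are in the spirit of the counterexample for a related operator in [5, §8.2]. The new point there is that, in a sector of angle $\eta$, dilation acts like translation up to an error $O(\eta^2)$.

## 2. Decomposition of the operator

For Schwartz $f$, the function $H^{(u)}f(x)$ is continuous in $u$. By monotone convergence we may assume in all upper bounds that $U$ is finite. In Theorem 4(b) we exhaust $U$ by finite blocks of consecutive terms.

Write $u=2^{bn}s$ and put
$$V_n=\{s\in[1,2^b):2^{bn}s\in U\},\qquad L_{j,n}=\operatorname{diag}(2^j,2^{b(j+n)}).$$
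At most $2\mathfrak N(U)$ of the sets $V_n$ are nonempty.

Let $\chi$ be smooth, even and supported in $\{1/2<|t|<2\}$, with $\sum_j\chi(2^{-j}t)=1$ for $t\neq0$. For $1\le s\le2^b$ let $\sigma_s$ be the measure $g\mapsto\int g(t,s\gamma(t))\chi(t)\,dt/t$. It is supported on $\Gamma_s=\{(t,s\gamma(t)):1/2\le|t|\le2\}$. The multiplier of $H^{(u)}$ is $\sum_j\widehat\sigma_s(L_{j,n}\xi)$.

We have $\widehat\sigma_s(0)=0$ and, by van der Corput's lemma,
$$|\widehat\sigma_s(\xi)|\lesssim|\xi|^{-1/2},\qquad|\partial_s\widehat\sigma_s(\xi)|\lesssim|\xi_2||\xi|^{-1/2}.\tag{3}$$
Outside a cone $C_0^{-1}\le|\xi_2/\xi_1|\le C_0$, the phase has derivative $\gtrsim|\xi|$. There $\widehat\sigma_s$ and all its derivatives in $(\xi,s)$ decay rapidly.

Let $\zeta(\xi)=\chi(\xi_1)\chi_1(\xi_2)$, where $\chi_1\in C_c^\infty(\mathbb R\setminus\{0\})$ equals $1$ for $(2C_0)^{-1}\le|\xi_2|\le2C_0$. Then $\sum_{\ell\ge1}\zeta(2^{-\ell}\xi)=1$ in the cone when $|\xi_1|\ge2$. Hence
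$$\varphi_s=\widehat\sigma_s\Big(1-\sum_{\ell\ge1}\zeta(2^{-\ell}\,\cdot)\Big)$$
and $\partial_s\varphi_s$ are Schwartz functions, uniformly in $s$, and vanish at $0$. With $a_s(\xi)=\sum_j\varphi_s(L_{j,0}\xi)$ we obtain
$$H^{(u)}=a_s(D_1,2^{bn}D_2)+\sum_{\ell\ge1}T^{n,s}_\ell,\tag{4}$$
where $T^{n,s}_\ell$ has the multiplier $\sum_j\widehat\sigma_s(L_{j,n}\xi)\zeta(2^{-\ell}L_{j,n}\xi)$. This multiplier is $O(2^{-\ell/2})$.

We quote the following from [1, Theorem 4.1]. *Suppose that $|\partial_\xi^\alpha[a(t\xi_1,t^b\xi_2)]|\lesssim1$ for $|\alpha|\le4$, $1/2\le|\xi|\le2$ and $t>0$. Then for finite $\mathcal N\subset\mathbb Z$ and $1<p<\infty$,*
$$\Big\|\sup_{n\in\mathcal N}|a(D_1,2^{bn}D_2)f|\Big\|_p\lesssim\sqrt{\log(1+\#\mathcal N)}\,\|f\|_p.$$
Both $a_s$ and $\partial_sa_s$ satisfy the hypothesis, since they are uniformly smooth away from $0$ and invariant under $L_{1,0}$. The fundamental theorem of calculus in $s$ gives
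$$\Big\|\sup_n\sup_{s\in V_n}|a_s(D_1,2^{bn}D_2)f|\Big\|_p\lesssim\sqrt{\log\mathfrak N(U)}\,\|f\|_p.\tag{5}$$

Next we factor $T_\ell^{n,s}$ through compactly supported kernels. Let $\psi^0\in C_c^\infty(-1,1)$ be the derivative of a narrow nonnegative even bump, so that $\psi=\psi^0\otimes\psi^0$ has $\widehat\psi\neq0$ on $\operatorname{supp}\zeta$. Define
$$\widehat{K^s_{j,n,\ell}}(\xi)=\widehat\sigma_s(L_{j,n}\xi)\,\widehat\psi(2^{-\ell}L_{j,n}\xi),\qquad \widehat{g_{j,n,\ell}}(\xi)=(\zeta/\widehat\psi)(2^{-\ell}L_{j,n}\xi)\,\widehat f(\xi).$$
Then $T^{n,s}_\ell f=\sum_jK^s_{j,n,\ell}*g_{j,n,\ell}$. For $s\in V_n$, the kernel $K^s_{j,n,\ell}$ is supported in
$$\Sigma_{j,n,\ell}=L_{j,n}\Big(\bigcup_{s'\in V_n}\Gamma_{s'}+[-2^{-\ell},2^{-\ell}]^2\Big).$$

**Notation for Sections 3 and 4.** Let $1<p<2$ and $p\le r\le\infty$. Put $\beta=p-1$, $q=r/p\ge1$ and $B=\mathcal B_{p,r}(U)$. Set
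$$\kappa(n,\ell)=2^{-\beta\ell}N(V_n,2^{-\ell})\quad(\ell\ge0),\qquad\kappa(n,\ell)=0\quad(\ell<0).$$
For $c\in\mathbb R$ let $\Lambda_c=\{(n,\ell)\in\mathbb Z^2:c\le bn+(b-1)\ell<c+1\}$. This set has at most one point for each $\ell$. The norm
$$[w]=\sup_c\|w\|_{\ell^q(\Lambda_c)}$$
is invariant under shifts in $\ell$. If $(n,\ell)\in\Lambda_c$, then $2^{bn}[1,2^b)$ is covered by the intervals $2^{c+i-(b-1)\ell}[1,2]$ with integers $0\le i\le b+1$. Therefore
$$[\kappa]\lesssim B^p.\tag{6}$$

Whenever $j,n,\ell$ are given, we write
$$k=k(j,n,\ell)=\big(j-\ell,\ \lfloor b(j+n)\rfloor-\ell\big)\in\mathbb Z^2.$$
Thus $2^{-\ell}L_{j,n}=\operatorname{diag}(2^{k_1},\vartheta2^{k_2})$ with $1\le\vartheta<2$. For given $k$ and $\ell$, any pair $(j,n)$ with $k(j,n,\ell)=k$ has $j=k_1+\ell$ and $(n,\ell)\in\Lambda_{k_2-bk_1}$. In particular there is at most one such pair. Minkowski's inequality now gives, for $w\ge0$ and $d_k\ge0$,
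$$\Big\|\Big(\sum_{j,n}w(n,\ell)\,d_{k(j,n,\ell)}\Big)_\ell\Big\|_{\ell^q}\le[w]\sum_{k\in\mathbb Z^2}d_k.\tag{7}$$

## 3. Three lemmas

**Lemma 6.** *For $E\subset[1,2^b]$, $\ell\ge1$ and any $(g_j)\in\ell^2(L^2)$,*
$$\Big\|\sup_{s\in E}\Big|\sum_jK^s_{j,n,\ell}*g_j\Big|\Big\|_2^2\lesssim2^{-\ell}N(E,2^{-\ell})\sum_j\|g_j\|_2^2.$$

*Proof.* By (3) and $\int\psi^0=0$,
$$|\widehat{K^s_{j,n,\ell}}(\xi)|^2+4^{-\ell}|\partial_s\widehat{K^s_{j,n,\ell}}(\xi)|^2\lesssim2^{-\ell}\min\big(|2^{j-\ell}\xi_1|,|2^{j-\ell}\xi_1|^{-1}\big).$$
The sum over $j$ is $O(2^{-\ell})$. By Cauchy–Schwarz and Plancherel, $F_s=\sum_jK^s_{j,n,\ell}*g_j$ satisfies
$$\|F_s\|_2^2+4^{-\ell}\|\partial_sF_s\|_2^2\lesssim2^{-\ell}\sum_j\|g_j\|_2^2.$$
On an interval $I\subset[1,2^b]$ of length $2^{-\ell}$ we have
$$\sup_{s\in I}|F_s|^2\lesssim2^\ell\int_I\big(|F_s|^2+4^{-\ell}|\partial_sF_s|^2\big)\,ds.\tag{8}$$
Integrate in $x$ and sum over a minimal cover of $E$. ∎

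Let $\mathcal D_k$ be the grid of dyadic $2^{k_1}\times2^{k_2}$ rectangles, and $\mathbb E_k$ the corresponding conditional expectation. The operators
$$\Delta_k=\mathbb E_k-\mathbb E_{k+(1,0)}-\mathbb E_{k+(0,1)}+\mathbb E_{k+(1,1)}$$
are mutually orthogonal projections, so $\sum_k\|\Delta_k1_\Omega\|_2^2\le|\Omega|$. Let $M$ denote the strong maximal operator. For $m\in\mathbb N_0^2$ write $|m|=\max(m_1,m_2)$.

**Lemma 7.** *Let $|\Omega|<\infty$ and $\ell\ge1$. The set*
$$\bigcup_{j,n}\big(\{\mathbb E_k1_\Omega>1/2\}+\Sigma_{j,n,\ell}\big)$$
*has measure $\lesssim2^{p\ell}\alpha_\ell(\Omega)$, where*
$$\alpha_\ell(\Omega)=2^{-\beta\ell/2}|\Omega|+\sum_{|m|<\ell}2^{-\beta|m|/2}\sum_{j,n}\kappa(n,\ell-|m|)\,\|\Delta_{k+m}1_\Omega\|_2^2.$$
*Moreover, $\|(\alpha_\ell(\Omega))_{\ell\ge1}\|_{\ell^q}\lesssim B^p|\Omega|$.*

*Proof.* Put $\epsilon_m=\frac1{16}(1+|m|)^{-3}$, so that $\sum_m\epsilon_m\le1/4$. Fix $j,n$, and consider a rectangle $R\in\mathcal D_k$ on which $\mathbb E_k1_\Omega>1/2$. Each function $\Delta_{k+m}1_\Omega$ is constant on $R$.

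*Case 1: $|\Delta_{k+m}1_\Omega|>\epsilon_m$ on $R$ for some $|m|<\ell$.* The same inequality holds on the rectangle $Q\in\mathcal D_{k+m}$ containing $R$. For fixed $k$ and $m$, these $Q$ have total measure at most $\epsilon_m^{-2}\|\Delta_{k+m}1_\Omega\|_2^2$.

Let $\delta=2^{|m|-\ell}$. The rectangle $L_{j,n}^{-1}Q$ has diameter $\lesssim\delta$ and area $\gtrsim2^{-\ell}\delta$. The set $L_{j,n}^{-1}(Q+\Sigma_{j,n,\ell})$ lies in a translate of the $C\delta$-neighbourhood of $\bigcup_{s\in V_n}\Gamma_s$, which has area $\lesssim\delta N(V_n,\delta)$. Hence
$$|Q+\Sigma_{j,n,\ell}|\lesssim2^\ell N(V_n,\delta)|Q|=2^{p\ell}2^{-\beta|m|}\kappa(n,\ell-|m|)\,|Q|.$$
Summing over $Q,m,j,n$ gives the second term of $\alpha_\ell(\Omega)$.

*Case 2: $|\Delta_{k+m}1_\Omega|\le\epsilon_m$ on $R$ for all $|m|<\ell$.* Use the telescoping identity
$$\sum_{|m|<\ell}\Delta_{k+m}=\mathbb E_k-\mathbb E_{k+(\ell,0)}-\mathbb E_{k+(0,\ell)}+\mathbb E_{k+(\ell,\ell)}.$$
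It shows that $\mathbb E_{k+(\ell,0)}1_\Omega+\mathbb E_{k+(0,\ell)}1_\Omega\ge1/4$ on $R$. So the rectangle $R^*\in\mathcal D_{k+(\ell,\ell)}$ containing $R$ satisfies $|\Omega\cap R^*|\ge2^{-\ell-3}|R^*|$.

The set $R+\Sigma_{j,n,\ell}$ lies in a fixed dilate of $R^*$, and hence in $\{M1_\Omega>c2^{-\ell}\}$. This last set does not depend on $j$, $n$ or $R$. Since $M$ is bounded on $L^{1+\beta/2}$, its measure is $\lesssim2^{(1+\beta/2)\ell}|\Omega|=2^{p\ell}2^{-\beta\ell/2}|\Omega|$.

For the last assertion, apply (7) for each $m$, with $w(n,\ell)=\kappa(n,\ell-|m|)$ and $d_k=\|\Delta_{k+m}1_\Omega\|_2^2$. Then use (6) and $B\ge1$. ∎

**Lemma 8.** *Suppose that $G_i\ge0$, $|\{G_i\ne0\}|\le a_i$ and $\|G_i\|_2^2\le4^ia_i$ for $i\in\mathbb Z$. With $\varepsilon=1-p/2$, for all $h\in\mathbb Z$,*
$$2^{hp}\Big|\Big\{\sum_iG_i>2^h\Big\}\Big|\lesssim\sum_i2^{-\varepsilon|i-h|}2^{ip}a_i.\tag{9}$$
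*Consequently $\|\sum_iG_i\|_{p,r}^p\lesssim\|(2^{ip}a_i)_i\|_{\ell^{r/p}}$ for $p\le r\le\infty$.*

*Proof.* Remove the sets $\{G_i\ne0\}$ with $i>h$, and apply Chebyshev's inequality to the remaining terms. The measure in (9) is at most
$$\sum_{i>h}a_i+\Big(\sum_{i\le h}2^{i-h}a_i^{1/2}\Big)^2\lesssim\sum_{i>h}a_i+\sum_{i\le h}2^{(2-\varepsilon)(i-h)}a_i.$$
This proves (9). The second claim follows from Young's inequality and
$$\|G\|_{p,r}^p\approx\|(2^{hp}|\{G>2^h\}|)_h\|_{\ell^{r/p}}.\qquad∎$$

## 4. Upper bounds for $1<p<2$

Given subsets $W_{n,\ell}\subset V_n$ for $\ell\ge1$, put
$$\mathcal T^W_\ell f=\sup_n\sup_{s\in W_{n,\ell}}|T^{n,s}_\ell f|,\qquad\kappa_W(n,\ell)=2^{-\beta\ell}N(W_{n,\ell},2^{-\ell}),$$
with $\kappa_W=0$ for $\ell\le0$. We write $\mathcal T_\ell$ when $W_{n,\ell}=V_n$.

**Proposition 9.** *If $\theta>0$ and $[\kappa_W]\lesssim\theta^2B^p$, then*
$$\Big\|\sum_\ell\mathcal T^W_\ell f\Big\|_{p,r}\lesssim\theta B\|f\|_{p,1},\tag{10}$$
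$$\Big\|\sup_\ell\mathcal T^W_\ell f\Big\|_{p,r}\lesssim\theta B\|f\|_p.\tag{11}$$

*Proof.* **Step 1: decomposition of $f$.** Let $P_k$ have the multiplier $\chi_2(2^{k_1}\xi_1)\chi_2(2^{k_2}\xi_2)$. Here $\chi_2\in C_c^\infty(\mathbb R\setminus\{0\})$ equals $1$ on a set so large that $P_kg_{j,n,\ell}=g_{j,n,\ell}$. Put
$$f_k=\sum_{R\in\mathcal D_k}1_R\,\inf_RM(P_kf),\qquad Sf=\Big(\sum_kf_k^2\Big)^{1/2},\qquad\Omega_\nu=\{Sf>2^\nu\}.$$
The function $g_{j,n,\ell}$ is the convolution of $P_kf$ with an $L^1$-normalized Schwartz function at scale $2^{k_1}\times2^{k_2}$. Hence $|g_{j,n,\ell}|\lesssim f_k$.

The Fefferman–Stein inequality in each variable, two-parameter Littlewood–Paley theory and real interpolation give
$$\sum_\nu2^{\nu p}|\Omega_\nu|\lesssim\|f\|_p^p,\qquad\sum_\nu2^\nu|\Omega_\nu|^{1/p}\lesssim\|f\|_{p,1}.\tag{12}$$
Let
$$E_{\nu,k}=\{\mathbb E_k1_{\Omega_\nu}>1/2\ge\mathbb E_k1_{\Omega_{\nu+1}}\},\qquad e_{\nu,k}=4^{-\nu}\int_{E_{\nu,k}}f_k^2.$$
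For fixed $k$, the sets $E_{\nu,k}$ are disjoint and cover $\{f_k>0\}$. Each rectangle of $\mathcal D_k$ in $E_{\nu,k}$ lies in $\{M1_{\Omega_\nu}>1/2\}$, and at least half of it lies outside $\Omega_{\nu+1}$. As $f_k$ is constant on each such rectangle,
$$\sum_ke_{\nu,k}\le2\cdot4^{-\nu}\int_{\{M1_{\Omega_\nu}>1/2\}\setminus\Omega_{\nu+1}}(Sf)^2\lesssim|\Omega_\nu|.\tag{13}$$

**Step 2: estimates for the pieces.** Define
$$G_{\ell,\nu}=\theta^{-1}\sup_n\sup_{s\in W_{n,\ell}}\Big|\sum_jK^s_{j,n,\ell}*(1_{E_{\nu,k}}\,g_{j,n,\ell})\Big|.$$
The decomposition of $(g_{j,n,\ell})_j$ over $\nu$ converges in $\ell^2(L^2)$. By Lemma 6, therefore, $\mathcal T^W_\ell f\le\theta\sum_\nu G_{\ell,\nu}$ almost everywhere. Put
$$\lambda_{\ell,\nu}=\alpha_\ell(\Omega_\nu)+\theta^{-2}\sum_{j,n}\kappa_W(n,\ell)\,e_{\nu,k}.$$
Lemmas 7 and 6 give, respectively,
$$|\{G_{\ell,\nu}\ne0\}|\lesssim2^{p\ell}\lambda_{\ell,\nu},\qquad\|G_{\ell,\nu}\|_2^2\lesssim4^{\nu-\ell}\,2^{p\ell}\lambda_{\ell,\nu}.$$
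Thus Lemma 8 applies with $i=\nu-\ell$ and $2^{ip}a_i=C2^{\nu p}\lambda_{\ell,\nu}$, when either $\nu$ or $\ell$ is held fixed. By Lemma 7, (7) and (13),
$$\|(\lambda_{\ell,\nu})_\ell\|_{\ell^q}\lesssim B^p|\Omega_\nu|.\tag{14}$$

**Step 3: summation.** Holding $\nu$ fixed, we get $\|\sum_\ell G_{\ell,\nu}\|_{p,r}\lesssim B2^\nu|\Omega_\nu|^{1/p}$. The space $L^{p,r}$ is normable, so we may sum in $\nu$ using (12). This proves (10).

Holding $\ell$ fixed in (9), and then summing in $\ell$, we get
$$2^{hp}\big|\{\sup_\ell\mathcal T_\ell^Wf>\theta2^h\}\big|\lesssim\sum_\nu2^{\nu p}\sum_\ell2^{-\varepsilon|\nu-\ell-h|}\lambda_{\ell,\nu}.$$
By Young's inequality and (14), the $\ell^q$ norm in $h$ is $\lesssim B^p\sum_\nu2^{\nu p}|\Omega_\nu|$. This proves (11). ∎

The upper bound in Theorem 1 follows from (4), (5), (6) and (10), with $W_{n,\ell}=V_n$ and $\theta=1$.

**Proof of Theorem 4(a).** Again take $W_{n,\ell}=V_n$ and $\theta=1$. We have $\kappa(n,\ell)\lesssim\mathcal K_p(U,2^{-\ell})^p$ and $\mathcal K_p(U,1)=1$. For fixed $\ell$ the map $(j,n)\mapsto k$ is injective, so
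$$\lambda_{\ell,\nu}\lesssim|\Omega_\nu|\sum_{i=0}^\ell2^{-\beta i/4}\mathcal K_p(U,2^{i-\ell})^p.$$
Lemma 8, with $\ell$ fixed and $r=p$, together with (12) gives
$$\|\mathcal T_\ell f\|_p\lesssim\sum_{i=0}^\ell2^{-\beta i/(4p)}\mathcal K_p(U,2^{i-\ell})\,\|f\|_p.$$
Sum in $\ell$ and add (5). ∎

**Proof of the upper bound in Theorem 4(b).** Each $V_n$ has monotone gaps. For an integer $\tau\ge0$, let $V_{n,\tau}$ consist of those $s\in V_n$ whose distance to the next point of $V_n$ lies in $(2^{b-\tau-1},2^{b-\tau}]$. Add the largest point of $V_n$ to $V_{n,0}$.

Apart from that point, $V_{n,\tau}$ is a block of at most $N(V_n,2^{-\tau})$ consecutive points. The gaps following these points have total length $\lesssim2^{-\tau}N(V_n,2^{-\tau})$. Hence
$$N(V_{n,\tau},2^{-\ell})\lesssim1+\min(1,2^{\ell-\tau})\,2^{\beta\tau}\kappa(n,\tau).\tag{15}$$
For $i\in\mathbb Z$, let $W^i_{n,\ell}=V_{n,\ell+i}$ if $\ell\ge|i|$, and $W^i_{n,\ell}=\emptyset$ otherwise. Let $W^*_{n,\ell}=\bigcup_{\tau>2\ell}V_{n,\tau}$.

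If $s\in V_{n,\tau}$ and $\ell\ge1$, then either $s\in W^*_{n,\ell}$ or $s\in W^{\tau-\ell}_{n,\ell}$. Different values of $\ell$ give different values of $\tau-\ell$. Therefore
$$\sup_n\sup_{s\in V_n}\sum_\ell|T_\ell^{n,s}f|\le\sum_{i\in\mathbb Z}\sup_\ell\mathcal T_\ell^{W^i}f+\sum_\ell\mathcal T_\ell^{W^*}f.\tag{16}$$

Let $\varepsilon_0=\min(\beta,1-\beta)>0$. By (15),
$$\kappa_{W^i}(n,\ell)\lesssim2^{-\beta\ell}1_{\ell\ge|i|}+2^{-\varepsilon_0|i|}\kappa(n,\ell+i).$$
So $[\kappa_{W^i}]\lesssim2^{-\varepsilon_0|i|}B^p$. By (11), the first sum in (16) has $L^{p,r}$ norm $\lesssim B\|f\|_p$.

The set $W^*_{n,\ell}$ is also a block of consecutive points. By (6), its diameter is
$$\lesssim\sum_{\tau>2\ell}2^{-\tau}2^{\beta\tau}B^p\lesssim2^{-2(1-\beta)\ell}B^p.$$
Thus $\kappa_{W^*}(n,\ell)\lesssim2^{-\varepsilon_0\ell}B^p$. Applying (11) to one $\ell$ at a time gives $\|\mathcal T_\ell^{W^*}f\|_{p,r}\lesssim2^{-\varepsilon_0\ell/2}B\|f\|_p$. Sum in $\ell$ and add (5). ∎

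## 5. Lower bounds

In this section $1<p<\infty$ is arbitrary. A linear change of the variable $x_2$ shows that $U$ and $\rho^{-1}U$ give the same operator norms. It also lets us assume $c_+=1$ from now on.

**The term $\sqrt{\log\mathfrak N(U)}$.** Let $A=\|\mathcal H^U\|_{L^{p,1}\to L^{p,\infty}}$, let $U'\subset U$ be finite, and fix $p_1>p_0>\max(p,2)$. Real interpolation gives, for some $\vartheta\in(0,1)$,
$$\|\mathcal H^{U'}\|_{L^{p_0}\to L^{p_0}}\lesssim A^\vartheta\,\|\mathcal H^{U'}\|_{L^{p_1}\to L^{p_1}}^{1-\vartheta}.$$
By (1), $A\gtrsim\sqrt{\log\mathfrak N(U')}$. Take the supremum over $U'$.

**The term $\mathcal B_{p,r}(U)$.** By dilation it suffices to treat $\rho=1$ in the definition. Take $0\le f\in C_c^\infty$ supported in $\{|y_1|\le1/2\}$, with $f\ge1$ on $[-\frac14,\frac14]\times[-C,C]$ for a large $C=C(b)$. Let $N_\ell=N(U^{2^{-(b-1)\ell}},2^{-\ell})$ and
$$A_\ell=\big\{x:\ 2^\ell\le x_1<2^{\ell+1},\ |x_2-ux_1^b|\le1\text{ for some }u\in U\cap2^{-(b-1)\ell}[1,2]\big\}.$$
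Each vertical slice of $A_\ell$ is the $1$-neighbourhood of a dilate of $U^{2^{-(b-1)\ell}}$ by a factor at least $2^\ell$. Hence $|A_\ell|\gtrsim2^\ell N_\ell$.

Let $x\in A_\ell$, with corresponding parameter $u$. Only positive $t\approx2^\ell$ contribute to $H^{(u)}f(x)$, and $|ut^b-ux_1^b|\lesssim1$ for $|t-x_1|\le1/4$. Thus $\mathcal H^Uf\gtrsim2^{-\ell}$ on $A_\ell$, and
$$\|\mathcal H^Uf\|_{p,r}\gtrsim\big\|\big(2^{-\ell}(2^\ell N_\ell)^{1/p}\big)_{\ell\ge0}\big\|_{\ell^r}.$$
This completes the proofs of Theorems 1 and 4. ∎

**A formula for later use.** Put $\Gamma(t)=(t,t^b)$ and $v=u^{-1/(b-1)}$. If $f\ge0$ has compact support in $\{y:y_1<x_1\}$, then
$$H^{(u)}f(x)=\int_0^\infty f(x-v\Gamma(t))\frac{dt}t.\tag{17}$$
In this situation we may test on finite positive combinations of indicators of bounded open sets. Indeed, these are increasing limits of nonnegative $C_c^\infty$ functions.

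## 6. The exponent $p=2$

**Upper bound in Theorem 2.** We quote the following from [1, §2, Theorem 2.2 and (6.2)]. There are smooth functions $\mu_\ell$, $\ell\ge1$, supported where $|\xi_1|\approx|\xi_2|\approx2^\ell$, with $|\partial^\alpha\mu_\ell|\lesssim_\alpha2^{-\ell/2}$. The operators $\widetilde T^u_\ell$ with multipliers $\sum_j\mu_\ell(2^j\xi_1,2^{bj}u\xi_2)$ satisfy, for some $\varepsilon>0$,
$$\Big\|\sup_{1\le u\le2}\Big|H^{(u)}f-\sum_\ell\widetilde T_\ell^uf\Big|\Big\|_2\lesssim\|f\|_2,\qquad\Big\|\sup_{u>0}|\widetilde T_\ell^uf|\Big\|_4\lesssim2^{-\varepsilon\ell}\|f\|_4.\tag{18}$$

Put $\Phi_\ell=\sup_{u\in U}|\widetilde T^u_\ell f|$ and $\Phi=\sum_\ell\Phi_\ell$. Note that $\mathcal L(U)\gtrsim1$. By splitting an $L^{2,1}$ function according to the dyadic size of its values, it suffices to show
$$\|\Phi\|_2^2\lesssim\mathcal L(U)^2|F|\quad\text{whenever }|f|\le1_F.$$

Apply the Marcinkiewicz multiplier theorem to $\widetilde T_\ell^u$ and $\partial_u\widetilde T_\ell^u$, and the fundamental theorem of calculus in $u$. This gives the crude bound $\|\Phi_\ell\|_{3/2}\lesssim2^{C\ell}\|f\|_{3/2}$.

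The multipliers of $\widetilde T^u_\ell$ and $2^{-\ell}\partial_u\widetilde T^u_\ell$ are $O(2^{-\ell/2})$. They are supported in the sets $\Xi_\ell=\{|\xi_1|^b/|\xi_2|\approx2^{(b-1)\ell}\}$, which have bounded overlap. By (8) and Plancherel,
$$\|\Phi_\ell\|_2^2\lesssim2^{-\ell}N(U,2^{-\ell})\int_{\Xi_\ell}|\widehat f|^2.$$
Therefore $\Psi=(\sum_\ell\ell\,\Phi_\ell^2)^{1/2}$ satisfies $\|\Psi\|_2^2\lesssim\mathcal L(U)^2|F|$.

Let $h\ge1$, and let $A$ be a large constant. By Cauchy–Schwarz, $\sum_{h/A\le\ell\le Ah}\Phi_\ell\le C_A\Psi$. Use the $L^{3/2}$ bound for $\ell<h/A$ and the $L^4$ bound for $\ell>Ah$. This gives
$$|\{\Phi>3\cdot2^{-h}\}|\lesssim|\{C_A\Psi>2^{-h}\}|+\big(2^{\frac32h(1+C/A)}+2^{4h(1-\varepsilon A)}\big)|F|.$$
For large $A$ the last term is $O(2^{7h/4}|F|)$. Multiply by $4^{-h}$ and sum over $h\ge1$. Since also $\int_{\Phi>1}\Phi^2\le\|\Phi\|_4^4\lesssim|F|$, we obtain $\|\Phi\|_2^2\lesssim\|\Psi\|_2^2+|F|$, as required.

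**Lower bound in Theorem 2.** The norm is $\gtrsim1$ by Section 5, so we may take $\delta$ small. Put $\eta=\sqrt\delta$. Rescaling the optimal Besicovitch construction [9] gives an open set $F\subset B(0,C\eta)$ with $|F|\lesssim\delta/\log(1/\delta)$. This set contains, in every direction, the $\delta$-neighbourhood of a segment of length $\eta$.

Choose $\approx1/\eta$ points $t_i\in[1,2]$ that are $C'\eta$-separated, with $C'$ large. Let $y^{(i)}$ be the midpoint of the segment parallel to $\Gamma'(t_i)$. Put $V=\{u^{-1/(b-1)}:u\in U\}$ and, for small $c>0$,
$$Y_i=\{y^{(i)}+v'\Gamma(t'):\ \operatorname{dist}(v',V)<c\delta,\ |t'-t_i|<c\eta\}.$$
The map $(v,t)\mapsto v\Gamma(t)$ is a diffeomorphism of $(0,\infty)^2$, so $|Y_i|\gtrsim\eta\,\delta N(U,\delta)$. On $Y_i$ we have $(x_2/x_1)^{1/(b-1)}=t_i+O(\eta)$, so the $Y_i$ are disjoint.

For $x\in Y_i$ choose $v\in V$ with $|v-v'|<c\delta$. If $|t-t_i|<c\eta$, then
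$$x-v\Gamma(t)=y^{(i)}+v(t'-t)\Gamma'(t_i)+O(c\delta)\in F.$$
By (17), $\mathcal H^U1_F\gtrsim\eta$ on a set of measure $\gtrsim\delta N(U,\delta)$. The squared restricted weak type norm is therefore
$$\gtrsim\eta^2\delta N(U,\delta)/|F|\gtrsim\delta\log(1/\delta)N(U,\delta).\qquad∎$$

**Proof of Corollary 3.** By Section 5, $\mathfrak N(U)<\infty$ is necessary for every $p$. When it holds, $U$ is a finite union of dilates of subsets of $[1,2]$. For such a subset $U'$ and each $\rho$, only $O(1)$ terms in the definition of $\mathcal B_{p,r}(U')$ are nonzero. Hence
$$\mathcal B_{p,r}(U')\approx\sup_{\delta\le1}\delta^{1-1/p}N(U',\delta)^{1/p}.$$
Apply Theorem 1 or Theorem 2 to each piece. ∎

## 7. Proof of Theorem 5

**The sets.** Define a set of binary positions by
$$\mathcal I=\{i\ge1:\lfloor(p-1)i\rfloor>\lfloor(p-1)(i-1)\rfloor\}\quad(p<2),\qquad\mathcal I=\mathbb N\setminus\{1,2,4,8,\dots\}\quad(p=2).$$
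Fix $v_0\ge2$. With digits $\epsilon_i\in\{0,1\}$, let
$$V=\Big\{v_0+\sum_{i\in\mathcal I}\epsilon_i2^{-i}\Big\},\qquad X_k=\Big\{\sum_{1\le i\le k,\ i\notin\mathcal I}\epsilon_i2^{-i}\Big\}.$$
Then $\#X_k\approx2^{(2-p)k}$ if $p<2$, and $\#X_k\approx k$ if $p=2$. Also $N(V,2^{-k})\approx2^k/\#X_k$. So $V$ has the covering numbers stated in the theorem.

For Hilbert transforms take $U=\{v^{1-b}:v\in V\}$. If $v_0$ is large, a dilate of $U$ lies in $[1,2]$. For circles take $V$ as the set of radii; its dilate $E=V/v_0$ lies in $[1,2]$. When $p=3/2$ and $v_0=16/3$, this $E$ is contained in the middle-half Cantor set of $[1,2]$.

**Coordinates.** For $\Gamma(t)=(t,t^b)$, use linear coordinates with basis $\Gamma(1),\Gamma'(1)$. For the unit circle, use the standard coordinates. In both cases the curve near $(1,0)$ is a smooth graph $(h(\tau),\tau)$ with $h(0)=1$ and $h'(0)=0$.

Put $\phi(v,z)=vh(z/v)$. For $v\in[v_0,v_0+1]$ and $|z|\le z_0$, with $z_0$ small,
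$$|\partial_v\phi(v,z)-1|\le Cz^2,\qquad|\partial_z\phi(v,z)|\le C|z|.\tag{19}$$
For $f\ge0$, the circular mean of radius $v$, or the right side of (17), dominates a constant multiple of
$$A_vf(x)=\int_{|z|\le z_0}f\big(x_1-\phi(v,z),\,x_2-z\big)\,dz.$$

**An approximate tiling.** Let $K$ be a large integer and $\eta=cK^{-1/2}$, with $c$ small. For $0\le a<2^K$, split the binary digits of $a2^{-K}$ according to $\mathcal I$:
$$v_0+a2^{-K}=v^{(a)}+w^{(a)},\qquad v^{(a)}\in V,\quad w^{(a)}\in X_K.$$
As $a$ increases, the $i$th digit changes fewer than $2^i$ times. Hence $\sum_a|v^{(a+1)}-v^{(a)}|\le K$.

Fix $|x_2|\le\eta$ and put $s_a=s_a(x_2)=w^{(a)}+\phi(v^{(a)},x_2)$. By (19),
$$\sum_a|s_{a+1}-s_a-2^{-K}|\le C\eta^2K\le\tfrac18.$$
The interval $[s_0,s_{2^K-1})$ therefore has length at least $3/4$. It is covered by the intervals $[s_a,s_{a+1})$. The part of it not covered by the intervals $[s_a,s_a+2^{-K}]$ has measure at most $1/8$. Thus
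$$Y=\{x:\ |x_2|\le\eta,\ 0\le x_1-s_a(x_2)\le2^{-K}\text{ for some }a\}$$
satisfies $|Y|\ge\eta$.

**The test function.** Let $k$ range over the integers in $[\sqrt K,K]$, so that $2^{-k}/\eta\le\eta$ for large $K$. With a large constant $C_1$, let
$$F_k=\{y:\ \operatorname{dist}(y_1,X_k)<C_12^{-k},\ |y_2|<2^{-k}/\eta\}.$$
Put $\omega_k=1$ if $p<2$, and $\omega_k=1/k$ if $p=2$. Set
$$f=\sum_k\omega_k2^k1_{F_k},\qquad\Theta=\sum_k\omega_k.$$
The heights $\omega_k2^k$ grow geometrically, so
$$\|f\|_p^p\lesssim\sum_k\omega_k^p2^{kp}|F_k|\lesssim\eta^{-1}\sum_k\omega_k^p2^{(p-2)k}\#X_k\approx\Theta/\eta.$$

Let $x\in Y$, with corresponding index $a$, and let $|z-x_2|<2^{-k}/\eta$. Then $|z|\le2\eta$, and (19) gives $|\phi(v^{(a)},z)-\phi(v^{(a)},x_2)|\lesssim2^{-k}$. Also $\operatorname{dist}(w^{(a)},X_k)\le2^{-k}$. So
$$\big(x_1-\phi(v^{(a)},z),\,x_2-z\big)\in F_k.$$
The same parameter $v^{(a)}$ works for every $k$. Consequently
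$$\sup_{v\in V}A_vf(x)\ge\Theta/\eta\qquad(x\in Y).$$

In the Hilbert transform case, $\operatorname{supp}f$ lies within $O(\eta)$ of the segment $[0,1]\,\Gamma(1)$. The set $Y$ lies within $O(\eta)$ of $[v_0,v_0+1]\,\Gamma(1)$. Since $v_0\ge2$, formula (17) applies at every point of $Y$.

For either maximal operator, the $p$th power of the weak type $(p,p)$ norm is therefore at least a constant times
$$\frac{(\Theta/\eta)^p\,\eta}{\Theta/\eta}=\Theta^{p-1}\eta^{2-p}\approx\begin{cases}K^{(3p-4)/2},&p<2,\\ \log K,&p=2.\end{cases}$$
For $4/3<p\le2$ this tends to infinity with $K$. ∎
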